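\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\codim}{codim}

\title[A short proof of hyperbolicity for log smooth families]{A short proof of hyperbolicity for log smooth families with maximal variation}
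\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wei and Wu on log smooth families of log canonical pairs of log general type with a relative good minimal model: if the variation is maximal, then the base is of log general type and has no Zariski dense entire curve. Two elementary arguments, one on configurations of points in the fibers and one on $L^2$ norms of smooth forms, replace the moduli theory of stable pairs, Hodge modules, and the asymptotics of the Hodge metric.
\end{abstract}
\maketitle

\section{Introduction}
This article gives a new proof of the hyperbolicity theorem of Wei and Wu for families of log canonical pairs \cite[Theorem A]{WW23}. A smooth quasi-projective variety $V$ is of log general type when $K_Y+E$ is big for a smooth projective compactification $Y$ whose boundary $E$ has simple normal crossings (snc). The theorem reads as follows.

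\begin{thmx}[Wei--Wu]\label{thm:main}
Let $f_V\colon (U,D)\to V$ be a log smooth family of log canonical pairs whose general fiber is of log general type. Suppose that $f_V$ has a relative good minimal model over a dense open subset of $V$, and that its variation is maximal. Then
\begin{enumerate}
\item $V$ is of log general type;
\item no holomorphic map $\bbC\to V$ has Zariski dense image. In fact, one proper Zariski closed subset of $V$ contains the images of all the nonconstant ones.
\end{enumerate}
\end{thmx}

The proof turns on a single divisor. Compactify the family to a morphism $f\colon (X,B)\to (Y,E)$ of smooth projective varieties, where $B$ and $E$ are reduced snc divisors with complements $U\setminus\supp D$ and $V$. Put
\[L_f=K_X+B-f^*(K_Y+E).\]
We call $L_f$ \emph{almost big} if $L_f+F$ is big for some effective divisor $F$ with $\codim_Y f(F)\ge 2$. Fiber powers of a log smooth family are log smooth over the same base, so Theorem \ref{thm:main} is the combination of the next two statements.

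\begin{thmx}\label{thm:big}
Under the hypotheses of Theorem \ref{thm:main}, some fiber power of $f_V$ has a compactification $f$ for which $L_f$ is almost big.
\end{thmx}

\begin{thmx}\label{thm:criterion}
If a log smooth family over $V$ has a compactification $f$ for which $L_f$ is almost big, then $V$ satisfies both conclusions of Theorem \ref{thm:main}.
\end{thmx}

For Theorem \ref{thm:big}, we evaluate log pluricanonical forms at many points of a fiber. The minors of the resulting matrices determine the log canonical model of the fiber together with the points. Maximal variation therefore makes the divisor of their product big, up to exceptional components.

For Theorem \ref{thm:criterion}, we take a root $\sigma$ of a section of a multiple of $L_f$ and apply the Higgs field to it repeatedly. The resulting classes are restrictions of smooth forms on the total space of the cover. Harmonic forms minimize the $L^2$ norm, so the Hodge norms of these classes stay bounded where the cover degenerates. This bound is all we need to know about the degeneration.

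\subsection*{Previous results and methods}
For canonically polarized manifolds, statement (1) is Viehweg's hyperbolicity conjecture. Campana and P\u aun \cite{CP19} proved it using the sheaves of Viehweg and Zuo \cite{VZ02}. Statement (2) in that case is due to Viehweg and Zuo \cite{VZ03}. More general fibers were treated by Popa and Schnell \cite{PS17}, by Popa, Taji and Wu \cite{PTW19}, and by Deng \cite{Den22}.

The proof for pairs in \cite{WW23} first passes to klt pairs by the minimal model program. It then uses stable reduction, the positivity theorem of Kov\'acs and Patakfalvi \cite{KP17}, uniform bounds for log canonical thresholds, and an $L^2$ extension theorem to produce a section. From this section it builds a Higgs sheaf by means of Hodge modules. For (2), it also modifies the base and invokes the asymptotics of the Hodge metric and Deng's Torelli-type theorem. The recent extension of (1) to stacks by Casalaina-Martin and Zhjeqi \cite{CMZ26} follows the same strategy. See also \cite{She26} for Arakelov inequalities for families of pairs, and \cite{FX26} for an analytic approach to the positivity of direct images in the klt case.

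None of the steps just listed is needed here. Besides textbook material, we quote four general theorems, none of which involves variation: semistable reduction in codimension one, weak positivity, Griffiths' curvature formula, and the Campana--P\u aun criterion. The last is used only for (1), exactly as in \cite{PS17,WW23}.

Several ideas are borrowed. Taking determinants on fiber powers goes back to Viehweg \cite{Vie83}. Lemma \ref{lm:config} is a variant of Koll\'ar's ampleness lemma \cite{Kol90}, in which the frame bundle is replaced by the Gelfand--MacPherson correspondence \cite{GM82}. Lowering a coefficient in order to detect a boundary component is an idea of \cite{KP17}. The good behavior of $L_f$ under fiber products is Park's logarithmic fiber product trick, and for $D=0$ Theorem \ref{thm:criterion} (1) is close to his descent theorems \cite{Par22}. The root cover, the comparison of Higgs fields, and the use of the last nonzero iterate are due to Zuo and Viehweg--Zuo \cite{Zuo00,VZ02,VZ03}. We use the comparison in the form of \cite{PS17,WW23}, where the branch divisor is arbitrary and absorbs the logarithmic poles. A different analytic construction of Viehweg--Zuo sheaves, under a curvature hypothesis, is given in \cite{BPW22}. Our contribution consists of Lemmas \ref{lm:config}, \ref{lm:bound} and \ref{lm:global}, and the observation that they suffice.

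\subsection*{Structure}
Section \ref{sect:variation} expresses maximal variation in terms of configurations of points. Section \ref{sect:big} proves Theorem \ref{thm:big}. Section \ref{sect:hodge} contains the estimates for the Hodge metric. Section \ref{sect:proof} deduces Theorem \ref{thm:criterion}, and with it Theorem \ref{thm:main}.

\subsection*{Notations and conventions}
We work over $\bbC$. The base $V$ is smooth, irreducible and quasi-projective of dimension $d>0$. A \emph{log smooth family} $(U,D)\to V$ is a smooth projective morphism with connected fibers, together with a $\Q$-divisor $D$ with coefficients in $[0,1]$ and snc support, all of whose strata are smooth over $V$. Its $r$-th fiber power is $U^r=U\times_V\dots\times_VU$, with the sum of the pullbacks of $D$.

A \emph{compactification} is always a morphism $f\colon(X,B)\to(Y,E)$ as above. It satisfies $f^{-1}(V)=U$. By resolution of singularities, one exists over any given $(Y,E)$, and it can be chosen so that finitely many given morphisms from $U$ to projective varieties extend to $X$. A Zariski open subset is \emph{big} if its complement has codimension at least two. Projective spaces parametrize one-dimensional quotients.

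We use the extension theorems for plurisubharmonic (psh) functions \cite{GR56} in the following form.
\begin{itemize}
\item[(E)] Let $u$ be psh outside a proper analytic subset of a connected complex manifold. Suppose that $u$ is bounded above near every point outside an analytic subset of codimension at least two. Then $u$ extends to a psh function on the manifold. In particular, it is locally bounded above everywhere.
\end{itemize}
An inequality $\ddbar u\ge\eta$, with $\eta$ smooth and closed, extends along with $u$, as one sees by subtracting a local potential of $\eta$.

\section{Variation and configurations of points}\label{sect:variation}
Let $f_V$ be as in Theorem \ref{thm:main}. We use the good minimal model only to know that the relative log canonical model
\[\pi\colon (U,D)|_{V_0}\dashrightarrow (U_c,D_c)\]
exists over a dense open set $V_0\subseteq V$. Thus $\pi$ is a birational contraction, $D_c=\pi_*D$, the divisor $K_{U_c/V_0}+D_c$ is relatively ample, and $\pi$ identifies the direct images of sufficiently divisible multiples of the two relative log canonical divisors.

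After shrinking $V_0$, the fibers $(S_y,\Delta_y)$ of $(U_c,D_c)$ are irreducible log canonical pairs with ample log canonical divisor. Their automorphism groups are finite by \cite[Theorem 11.12]{Iit82}, because $(S_y)_{\mathrm{reg}}\setminus\supp\Delta_y$ is of log general type. Maximal variation means that the moduli map of these pairs is generically finite \cite[\S3]{WW23}. Shrinking $V_0$ again, we obtain the following.
\begin{itemize}
\item[(V)] For each $y\in V_0$ there are only finitely many $y'\in V_0$ with $(S_y,\Delta_y)\simeq(S_{y'},\Delta_{y'})$, and only finitely many such isomorphisms.
\end{itemize}

Let $D_1,\dots,D_l$ be the components of $D$ that are not contracted by $\pi$, and set $D_0=0$. Fix a large and divisible $m$, with $mD$ integral, and put
\[\sM=\sO_U\big(m(K_{U/V}+D)\big),\qquad W_i=f_{V*}\sM(-D_i)\subseteq W_0\qquad(0\le i\le l).\]
We take $m$ so large that $\sO(1)=\sO_{U_c}(m(K_{U_c/V_0}+D_c))$ is relatively very ample, and that the ideal sheaves of the $\pi_*D_i$ become relatively generated after twisting by $\sO(1)$. Over $V_0$, the sheaf $W_i$ consists of the sections of $\sO(1)$ that vanish on $\pi_*D_i$.

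After a further shrinking, the $W_i$ are subbundles of the vector bundle $W_0$, of ranks $N_i>0$, and $S_y\subseteq\bbP(W_{0,y})$. Moreover $\Delta_y=\sum_{i\ge1} a_i\Delta_{i,y}$, where $a_i$ is the coefficient of $D_i$ and the reduced divisor $\Delta_{i,y}$ is cut out on $S_y$ by the linear forms in $W_{i,y}$. Choose $b\ge1$ such that every $S_y$ is cut out by forms of degree $b$, and let $r$ be the rank of $\Sym^bW_0$.

A point $x=(x_1,\dots,x_r)\in U^r$ over $y\in V_0$ gives an evaluation map
\[\ev_x\colon W_{0,y}\longrightarrow \sM|_{x_1}\oplus\dots\oplus\sM|_{x_r}.\]
For $I\subseteq\{1,\dots,r\}$ with $|I|=N_i$, let
\begin{equation}\label{eq:minors}
p_{i,I}(x)\in(\det W_{i,y})^{-1}\otimes\bigotimes_{j\in I}\sM|_{x_j}
\end{equation}
be the corresponding maximal minor of $\ev_x|_{W_{i,y}}$. No $p_{i,I}$ vanishes identically, since $N_i$ independent sections on an irreducible fiber remain independent at $N_i$ general points.

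Suppose that no minor vanishes at $x$. A choice of bases for the lines $\det W_{i,y}$ and $\sM|_{x_j}$ makes $(p_{i,I}(x))_{i,I}$ a point of the torus $\prod_{i,I}\bbC^*$. Changes of these bases act through a subtorus. Writing $\bbT$ for the quotient torus, we get a rational map
\[\Psi\colon U^r\dashrightarrow\bbT,\]
which is regular wherever no minor vanishes.

\begin{lemma}\label{lm:config}
The map $\Psi$ is generically finite onto its image.
\end{lemma}
\begin{proof}
Consider the points $x$ over $V_0$ at which no minor vanishes and for which every $x_j$ lies in the open set where $\pi$ is an open immersion. We regard the $x_j$ as points of $S_y$. Let $\Omega$ be the dense open set of such $x$ at which the evaluation of $\Sym^bW_0$ at $x_1,\dots,x_r$ has its maximal rank. By the choice of $r$, a form of degree $b$ that vanishes at $r$ general points of $S_y$ vanishes on $S_y$. By maximality of the rank, the same holds for every configuration in $\Omega$. So for $x\in\Omega$, the variety $S_y$ is the common zero locus of the forms of degree $b$ vanishing at $x_1,\dots,x_r$.

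Let $x,x'\in\Omega$ lie over $y,y'$, with $\Psi(x)=\Psi(x')$. The minors are Pl\"ucker coordinates. Hence, for suitable bases of the lines $\sM|_{x_j}$ and $\sM|_{x'_j}$,
\[\ev_x(W_{i,y})=\ev_{x'}(W_{i,y'})\subseteq\bbC^r\qquad(0\le i\le l).\]
Both evaluation maps are injective. They therefore give an isomorphism $W_{0,y}\simeq W_{0,y'}$ that respects the subspaces $W_i$ and the $r$ coordinate functionals. The induced projective isomorphism sends $x_j$ to $x_j'$ for all $j$. It then sends $S_y$ to $S_{y'}$ by the first paragraph, and so $\Delta_y$ to $\Delta_{y'}$. By (V), a given $x$ leaves finitely many possibilities for $x'$.
\end{proof}

\section{Bigness on fiber powers}\label{sect:big}

\subsection*{Relative logarithmic forms}
Let $f\colon(X,B)\to(Y,E)$ be a compactification of a log smooth family of relative dimension $n$. We record two standard facts.

\begin{lemma}\label{lm:logsmooth}
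Over a big open set $Y^\circ\subseteq Y$, the sheaf $f^*\Omega^1_Y(\log E)$ is a subbundle of $\Omega^1_X(\log B)$. Thus over $Y^\circ$ the quotient $\Omega^1_{X/Y}(\log B)$ is locally free, and $\Omega^n_{X/Y}(\log B)=\sO_X(L_f)$.
\end{lemma}
\begin{proof}
Over $V$ this is log smoothness. Let $y$ be a general point of a component of $E$, with coordinates $t_1,\dots,t_d$ in which $E=\{t_1=0\}$. Let $x\in f^{-1}(y)$, and let $\Sigma$ be the smallest stratum of $B$ through $x$. By generic smoothness, $\Sigma\to E$ is smooth at $x$. So $f^*dt_2,\dots,f^*dt_d$ are independent in $\Omega^1_\Sigma|_x$, which is the kernel of the residue map on $\Omega^1_X(\log B)|_x$. The remaining form $f^*(dt_1/t_1)$ has a nonzero residue.
\end{proof}

By a \emph{cover} of $(Y,E)$ we mean a finite surjective morphism $\tau\colon Y'\to Y$ with $Y'$ smooth and irreducible and $E'=\tau^{-1}(E)$ snc. It may ramify over $V$. The family pulls back to a log smooth family over $V'=\tau^{-1}(V)$.

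\begin{lemma}\label{lm:descent}
Let $f'\colon(X',B')\to(Y',E')$ be a compactification of the pullback by a cover, such that the projection to $U$ extends to a morphism $\rho\colon X'\to X$. If $L_{f'}$ is almost big, then so is $L_f$.
\end{lemma}
\begin{proof}
We have $B'=\rho^{-1}(B)$. Let $R_\rho$ and $R_\tau$ be the zero divisors of the maps $\rho^*\omega_X(B)\to\omega_{X'}(B')$ and $\tau^*\omega_Y(E)\to\omega_{Y'}(E')$. Then
\[\rho^*L_f\sim L_{f'}+R,\qquad R=f'^*R_\tau-R_\rho.\]
Over $V'$ we have $R=0$, since relative logarithmic forms commute with base change. A component of $B'$ that is not contracted by $\rho$ does not occur in $R_\rho$, since $d(z^k)/z^k=k\,dz/z$. Hence $\rho_*R\ge0$.

Suppose that $L_{f'}+F'$ is big, with $F'\ge0$ and $\codim f'(F')\ge2$. A multiple of a big divisor on $X'$ is linearly equivalent to an effective divisor plus the pullback of an ample divisor on $X$, so $\rho_*$ preserves bigness. Therefore
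\[(\deg\rho)L_f+\rho_*F'\sim\rho_*(L_{f'}+F')+\rho_*R\]
is big, and $f(\rho_*F')$ has codimension at least two.
\end{proof}

\subsection*{Semistable reduction and weak positivity}
We quote the following two theorems.

\begin{theorem}[{\cite{KKMS}; see \cite[Theorems 4.1 and 4.3]{Amb04}}]\label{thm:ss}
There are a cover of $(Y,E)$ and a compactification $g\colon(X_1,B_1)\to(Y',E')$ of the pulled back family such that $g^*E'$ is reduced over a big open subset of $Y'$.
\end{theorem}

\begin{theorem}[{\cite{Vie83,Cam04}; see \cite[Theorem 1.1]{Fuj17}}]\label{thm:wp}
Let $g\colon X_1\to Y$ be a surjective morphism of smooth projective varieties. Let $\Delta$ be an effective $\Q$-divisor with $(X_1,\Delta)$ log canonical, and let $m>0$ be an integer with $m\Delta$ integral. Then $g_*\sO_{X_1}(m(K_{X_1/Y}+\Delta))$ is weakly positive. In particular, its determinant is pseudo-effective.
\end{theorem}

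\begin{proof}[Proof of Theorem \ref{thm:big}]
Pull the family back by the cover of Theorem \ref{thm:ss}. The log canonical model and property (V) persist over an open set on which the cover is \'etale. We drop the primes from the notation and apply Section \ref{sect:variation} to the new family.

Let $f\colon(X,B)\to(Y,E)$ be any compactification of its $r$-th fiber power on which the projections extend to morphisms $q_j\colon X\to X_1$. We show that $L_f$ is almost big. This suffices by Lemma \ref{lm:descent}, because $X$ can be chosen to map to a compactification of the $r$-th power of the original family.

Denote closures in $X_1$ by a bar, and put $M=m(K_{X_1/Y}+\overline D)$. Extend $W_i$ to $Y$ as $g_*\sO_{X_1}(M-\overline D_i)$. The divisor $\overline D-\frac1m\overline D_i$ has snc support and coefficients in $[0,1]$. By Theorem \ref{thm:wp}, the divisor class $\lambda_i$ of $\det W_i$ is pseudo-effective.

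Choose a big open set $Y^\circ$ over which the $W_i$ are locally free, $g^*E$ is reduced, and Lemma \ref{lm:logsmooth} holds for both $f$ and $g$. Let $X^\circ=f^{-1}(Y^\circ)$, and let $F$ be the sum of the prime divisors contained in $X\setminus X^\circ$. The maps $g^*W_i\to\sO_{X_1}(M)$ extend the minors \eqref{eq:minors} to $X^\circ$. Let $G$ be the closure of the divisor of their product. Each index $j$ lies in $\binom{r-1}{N_i-1}$ subsets of size $N_i$, so on $X^\circ$ we have
\begin{equation}\label{eq:G}
c\sum_{j=1}^rq_j^*M\sim G+\sum_{i=0}^l\binom{r}{N_i}f^*\lambda_i,\qquad c=\sum_{i=0}^l\binom{r-1}{N_i-1}>0.
\end{equation}
The map $\Psi$ is regular on $X^\circ\setminus G$. Its coordinates are therefore rational functions with poles only on $G+F$, that is, sections of a multiple of $G+F$. By Lemma \ref{lm:config}, the divisor $G+F$ is big.

Over $Y^\circ$ we have $L_g=K_{X_1/Y}+\lceil\overline D\rceil$, because $g^*E$ is reduced. Hence $M\le mL_g$ there. Pulling back relative logarithmic top forms by the $q_j$ and taking their wedge product gives a nonzero map
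\[\bigotimes_{j=1}^rq_j^*\sO_{X_1}(L_g)\longrightarrow\sO_X(L_f)\quad\text{on }X^\circ.\]
So $mL_f-\sum_jq_j^*M$ is linearly equivalent to an effective divisor on $X^\circ$. Together with \eqref{eq:G}, this shows that $cm(L_f+kF)-(G+F)$ is pseudo-effective on $X$ for $k\gg0$. Thus $L_f+kF$ is big.
\end{proof}

\section{Hodge theoretical estimates}\label{sect:hodge}
We now work in the setting of Theorem \ref{thm:criterion}, and release the notation of Section \ref{sect:variation}. Let $f\colon(X,B)\to(Y,E)$ have relative dimension $n$, write $L=L_f$, and suppose that $L+F$ is big with $\codim f(F)\ge2$. Take $Y^\circ$ as in Lemma \ref{lm:logsmooth} and disjoint from $f(F)$.

\subsection*{The root cover}
Fix an effective ample divisor $A$ on $Y$. By Kodaira's lemma, for some $m>0$ there is a nonzero rational section $s$ of $\sO_X(mL)$ with
\[\divi(s)\ge B+f^*(A+E)\quad\text{over }Y^\circ.\]
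Adjoin to $\bbC(X)$ an $m$-th root of $s$, and $m$-th roots of local equations for $A+E$ on a finite open cover of $Y$. Resolving singularities, we get a smooth projective variety $Z$ and a generically finite surjective morphism $\phi\colon Z\to X$ such that, with $h=f\circ\phi$,
\begin{itemize}
\item $\phi^*s=\sigma^m$ for a rational section $\sigma$ of $\phi^*\sO_X(L)$;
\item $h^*(A+E)=mP$ for an integral divisor $P$;
\item $B_Z=\phi^{-1}(B)$ is an snc divisor.
\end{itemize}
Over $Y^\circ$, the integral divisor $\divi(\sigma)-P$ is at least $\frac1m\phi^*B$, and hence at least $B_Z$. Pulling back forms and multiplying by $\sigma$ therefore defines, over $Y^\circ$, maps
\begin{equation}\label{eq:iota}
\iota\colon\phi^*\big(\Omega^p_X(\log B)(-L)\big)\longrightarrow\Omega^p_Z(\log B_Z)(-B_Z-P)\subseteq\Omega^p_Z(-P).
\end{equation}

Let $V_1\subseteq(V\cap Y^\circ)\setminus A$ be a dense Zariski open set over which $h$ is smooth. The fibers $Z_y$ need not be connected. Fix a K\"ahler form $\kappa$ on $Z$ with integral class. The primitive cohomology of the $Z_y$ in degree $n$ is a polarized variation of Hodge structure on $V_1$. Denote its Higgs bundle by
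\[\sE\subseteq\bigoplus_{k=0}^nR^kh_*\Omega^{n-k}_{Z/Y},\qquad\theta\colon\sE\to\sE\otimes\Omega^1_{V_1},\]
and its Hodge norm by $\|\cdot\|_H$. The Hodge norm of a class is the $L^2$ norm of its harmonic representative for $\kappa|_{Z_y}$. We write $\theta_v$ for the contraction of $\theta$ with a tangent vector $v$. Any product of $n+1$ such operators is zero.

Since $\sO_X(L)=\Omega^n_{X/Y}(\log B)$ and $\sigma$ vanishes on $B_Z$, we may view $\sigma$ as a relative holomorphic $n$-form on $Z$ over $V_1$. This is a section of $\sE$. We shrink $V_1$ so that this section has no zeros.

Give $\sO_Y(A)$ a smooth metric of positive curvature, and let $|a|$ be the norm of its canonical section. Then $\eta_0=\ddbar\log|a|^{-2/m}$ extends from $Y\setminus A$ to a K\"ahler form on $Y$. On $\sE$ we use the norm
\[\|e\|=|a|^{-1/m}\|e\|_H.\]
By Griffiths' formula \cite[Theorem 5.2]{Gri70}, the curvature of the Hodge metric satisfies $\langle\Theta(v,\bar v)e,e\rangle_H=\|\theta_ve\|_H^2-\|\theta_v^*e\|_H^2$. Hence a local holomorphic section $e$ satisfies, away from its zeros,
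\begin{equation}\label{eq:griffiths}
(\partial\bar\partial\log\|e\|^2)(v,\bar v)\ge|v|^2_{\eta_0}-\frac{\|\theta_ve\|^2}{\|e\|^2}.
\end{equation}
The same inequality holds for direct sums, positive exterior powers and holomorphic pullbacks of $\sE$.

\subsection*{Bounds for the Hodge norm}
The first estimate holds across $Y^\circ\setminus V_1$, however badly $h$ degenerates there.

\begin{lemma}\label{lm:bound}
Let $y_0\in Y^\circ$ and $k\ge0$. Let $t$ be a local equation of $E$ at $y_0$, and let $v_1,\dots,v_k$ be local holomorphic sections of $\sT_Y(-\log E)$. There is a constant $C$ such that, at all points of $V_1$ near $y_0$,
\[\|\theta_{v_1}\cdots\theta_{v_k}\sigma\|\le C|t|^{1/m}.\]
\end{lemma}
\begin{proof}
Over $Y^\circ$, filter $\Omega^p_X(\log B)$ by the number of factors coming from the base. The first two graded pieces form an exact sequence of vector bundles
\[0\to f^*\Omega^1_Y(\log E)\otimes\Omega^{p-1}_{X/Y}(\log B)\to\frac{\Omega^p_X(\log B)}{f^*\Omega^2_Y(\log E)\wedge\Omega_X^{p-2}(\log B)}\to\Omega^p_{X/Y}(\log B)\to0.\]
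After twisting by $-L$, its connecting homomorphisms give maps
\[\delta\colon\sF_k\to\sF_{k+1}\otimes\Omega^1_Y(\log E),\qquad\sF_k=R^kf_*\big(\Omega^{n-k}_{X/Y}(\log B)(-L)\big).\]
Over $V_1$, the Higgs field is the connecting homomorphism of the analogous sequence for $\Omega^p_Z$ \cite[\S1.4]{Kat72}. The maps \eqref{eq:iota} commute with the wedge product by forms from the base, so they give a morphism between the two sequences. The induced maps $\sF_k\to R^kh_*\Omega^{n-k}_{Z/Y}$ therefore carry $\delta$ to $\theta$. They also carry $1\in\sF_0=f_*\sO_X$ to $\sigma$. Thus $\theta_{v_1}\cdots\theta_{v_k}\sigma$ is the image of $\delta_{v_1}\cdots\delta_{v_k}1$, which is a section of $\sF_k$ on a full neighborhood of $y_0$.

Over a small neighborhood $N$ of $y_0$, represent the latter section by a smooth $\bar\partial$-closed $(0,k)$-form on $f^{-1}(N)$ with values in $\Omega^{n-k}_{X/Y}(\log B)(-L)$. Using a smooth splitting, lift it to a form with values in $\Omega^{n-k}_X(\log B)(-L)$. The lift need not be closed. Pull it back by $\phi$ and apply $\iota$. The result is a smooth $(0,k)$-form $\beta$ on $h^{-1}(N)$ with values in $\Omega_Z^{n-k}(-P)$. Regard $\beta$ as an ordinary $(n-k,k)$-form. Since $h$ is proper and $mP=h^*(A+E)$, after shrinking $N$ we have the pointwise bound
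\[|\beta|_\kappa\le C\,h^*(|a|\,|t|)^{1/m}.\]

For $y\in N\cap V_1$, the restriction $\beta|_{Z_y}$ does not depend on the lift. It is $\bar\partial$-closed and represents $(\theta_{v_1}\cdots\theta_{v_k}\sigma)(y)$. The harmonic form has the least $L^2$ norm in its Dolbeault class, and restriction to a submanifold does not increase pointwise norms. Hence, at $y$,
\[\|\theta_{v_1}\cdots\theta_{v_k}\sigma\|_H^2\le\int_{Z_y}|\beta|_\kappa^2\,\frac{\kappa^n}{n!}\le C^2(|a|\,|t|)^{2/m}\int_{Z_y}\frac{\kappa^n}{n!}.\]
The last integral is independent of $y$.
\end{proof}

For entire curves we also need a bound near $Y\setminus Y^\circ$. Put $\epsilon=1/(m(n+1))$. Around any point $y_0\in Y$, choose a unit polydisc with coordinates $t_1,\dots,t_d$ such that $E=\{t_1\cdots t_l=0\}$. Off $E$, use the multivalued coordinates
\[w_j=t_j^\epsilon\quad(j\le l),\qquad w_j=t_j\quad(j>l).\]
A change of branch multiplies each $w_j$ by a constant of modulus one. So the function $|w|^2=\sum|w_j|^2$ and the flat metric $\ddbar|w|^2$ are well defined. Let $|v|_w$ be the length of a tangent vector in this metric.

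\begin{lemma}\label{lm:global}
There is a constant $C$ such that $\|\theta_v^k\sigma\|\le C|v|_w^k$ for all $k\ge0$ and all tangent vectors $v$ at points of $V_1$ near $y_0$.
\end{lemma}
\begin{proof}
Write $\theta_j=\theta_{\partial/\partial w_j}$. Let $e$ be the vector whose entries are $\theta_{j_1}\cdots\theta_{j_k}\sigma$, for all words $(j_1,\dots,j_k)$ of length $0\le k\le n$. Locally on $V_1$, this is a holomorphic section of a direct sum of copies of $\sE$. Its norm does not depend on the branch of $w$.

Applying $\theta_j$ lengthens each word by one letter, and words of length $n+1$ give zero. Hence $\sum_j\|\theta_je\|^2\le\|e\|^2$. By Cauchy--Schwarz, $\|\theta_ve\|\le|v|_w\|e\|$. It follows from \eqref{eq:griffiths} that
\[u=\log\|e\|^2+|w|^2\]
is psh on the part of the polydisc that lies in $V_1$.

For $j\le l$ we have $\partial/\partial w_j=\epsilon^{-1}t_j^{-\epsilon}\cdot t_j\,\partial/\partial t_j$. Since $n\epsilon\le1/m$, Lemma \ref{lm:bound} shows that $u$ is bounded above near each point of $Y^\circ$ in the polydisc. By (E), it is bounded above near $y_0$. So all entries of $e$ are bounded there, and we conclude by expanding $v$ in the basis $\partial/\partial w_j$.
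\end{proof}

\section{Proof of the main theorem}\label{sect:proof}
We keep the notation of Section \ref{sect:hodge}. Both parts of Theorem \ref{thm:criterion} come from applying \eqref{eq:griffiths} to the last nonzero iterate of $\theta$ on $\sigma$. The first part also uses the following criterion.

\begin{theorem}[{Campana--P\u aun \cite{CP19}; see \cite[Theorem 1]{Sch17}}]\label{thm:CP}
Let $Y$ be a smooth projective variety and $E$ a reduced snc divisor. If $\Omega^1_Y(\log E)^{\otimes k}$ contains a subsheaf with big determinant for some $k\ge1$, then $K_Y+E$ is big.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:criterion} (1)]
Let $k\ge0$ be the largest integer for which the map of algebraic vector bundles
\[\sT_{V_1}^{\otimes k}\to\sE,\qquad v_1\otimes\dots\otimes v_k\mapsto\theta_{v_1}\cdots\theta_{v_k}\sigma,\]
is nonzero. Its image is killed by $\theta$. Let $\sQ$ be the torsion-free quotient of $\sT_Y(-\log E)^{\otimes k}$ that agrees with this image on $V_1$, and let $\nu$ be its rank.

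A local frame $e$ of the line bundle $\det\sQ$ gives, on $V_1$, a generically nonzero section of $\bigwedge^\nu\sE$ that is killed by $\theta$. By \eqref{eq:griffiths},
\[\ddbar\log\|e\|^2\ge\eta_0.\]
Near a point of $Y^\circ$ where $\sQ$ is locally free, $e$ is a wedge product of images of logarithmic tensors. So $\|e\|$ is bounded there, by Lemma \ref{lm:bound}. Such points form a big open set. By (E), the functions $\log\|e\|^2$ extend across $Y\setminus V_1$, and so does the inequality.

These functions are the local weights of a singular metric on $(\det\sQ)^{-1}$ whose curvature current dominates the K\"ahler form $\eta_0$. A line bundle with such a metric is big \cite[Proposition 4.2]{Dem92}. Thus
\[\sQ^*\subseteq\Omega^1_Y(\log E)^{\otimes k}\]
has big determinant. Since $\sO_Y$ is not big, we have $k\ge1$, and Theorem \ref{thm:CP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion} (2)]
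We first make Lemma \ref{lm:global} global by means of the usual cone metric. For each component $E_j$ of $E$, let $|s_j|$ be the norm of the canonical section of $\sO_Y(E_j)$ in a smooth metric. Near a point of $E_j$, write $|s_j|^2=|t_j|^2\exp(-\varphi_j)$ and $\xi_j=dt_j/t_j-\partial\varphi_j$. Then
\[\ddbar|s_j|^{2\epsilon}=|s_j|^{2\epsilon}\big(\epsilon^2\,i\xi_j\wedge\bar\xi_j-\epsilon\,\ddbar\varphi_j\big)\ge C^{-1}\,i\,dw_j\wedge d\bar w_j-C\eta_0.\]
Let $\psi$ be a small positive multiple of the bounded function $\sum_j|s_j|^{2\epsilon}$. Then $\eta=\eta_0+\ddbar\psi$ is a K\"ahler form on $V$, and near each point of $Y$ it dominates a positive multiple of $\ddbar|w|^2$. Since $Y$ is compact, Lemma \ref{lm:global} gives
\begin{equation}\label{eq:global}
\exp(\psi)\,\|\theta_v^k\sigma\|^2\le C|v|_\eta^{2k}\qquad\text{on all of }V_1.
\end{equation}

Suppose that $\gamma\colon\bbC\to V$ is holomorphic and nonconstant, and that its image meets $V_1$. Then $\gamma^{-1}(V_1)$ has discrete complement. Let $k\ge0$ be the largest integer for which the holomorphic section $e=\theta_{\gamma'}^k\sigma$ of $\gamma^*\sE$ is not identically zero. Put $u=\log\|e\|^2+\psi\circ\gamma$. As $\theta_{\gamma'}e=0$, the inequalities \eqref{eq:griffiths} and \eqref{eq:global} give
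\[u_{z\bar z}\ge|\gamma'|^2_\eta,\qquad\exp(u)\le C|\gamma'|_\eta^{2k}.\]
The form $\eta$ is smooth on all of $V$, so the second inequality makes $u$ locally bounded above on $\bbC$. By (E), $u$ extends to a subharmonic function, and the first inequality holds on $\bbC$ in the sense of distributions.

If $k=0$, then $u$ is bounded above, hence constant. This forces $\gamma'=0$, a contradiction. If $k>0$, then $\lambda=\exp(u/k)$ satisfies $(\log\lambda)_{z\bar z}\ge c\lambda$ for a constant $c>0$. The Ahlfors--Schwarz lemma for such singular metrics \cite[Lemma 3.2]{Dem97} gives
\[\lambda(z)\le\frac{2R^2}{c\,(R^2-|z|^2)^2}\qquad(|z|<R).\]
Letting $R\to\infty$, we get $\lambda\equiv0$, contrary to the choice of $k$. Hence every nonconstant entire curve lies in $V\setminus V_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:criterion} to the fiber power given by Theorem \ref{thm:big}.
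\end{proof}

\end{document}
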